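# A short proof of the large-spin limit of the Heisenberg ferromagnet, with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correggi and Giuliani proved that the free energy of the three-dimensional spin-$S$ Heisenberg ferromagnet, at temperatures of order $S$, agrees with that of free magnons up to a relative error $O(S^{-1/8}(\log S)^{1/4})$. We give a short, self-contained proof with error $O(1/S)$ and explicit constants. This rate is optimal. The proof uses no localization into boxes, no boson representation and no cutoffs.

## 1. Introduction

### The result

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $L\ge3$, and let $V=L^3$. Place a spin $S\in\{\frac12,1,\frac32,\dots\}$ at each site and set

$$H=J\sum_{\{x,y\}}\big(S^2-\mathbf S_x\cdot\mathbf S_y\big),\qquad J>0,$$

where the sum runs over nearest-neighbour bonds. The pressure $p$ and the free energy per site $f$ are defined by

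$$p=-\beta f(S,\beta)=\lim_{L\to\infty}\frac1V\log\operatorname{Tr}e^{-\beta H}.$$

Let $\Delta$ be the lattice Laplacian. The eigenvalues of $-\Delta$ are

$$\varepsilon(k)=2\sum_{i=1}^3(1-\cos k_i),\qquad k\in\Lambda^*=\tfrac{2\pi}{L}\Lambda .$$

Write $\int_k$ for $(2\pi)^{-3}\int_{[-\pi,\pi]^3}dk$, and put

$$b=\beta JS,\qquad p_0(b)=-\int_k\log\big(1-e^{-b\varepsilon(k)}\big),\qquad R=R(b)=\int_k\frac1{e^{b\varepsilon(k)}-1}.$$

Thus $p_0$ and $R$ are the pressure and the density of free magnons. Both decrease in $b$, and $p_0\le R\le b^{-1}\int_k\varepsilon^{-1}<\infty$.

**Theorem.** *For every $S$ and all $\beta,J>0$,*

$$-\frac{R(1+R)}{S}\ \le\ p-p_0(b)\ \le\ \frac{13(1+R)}{S}. \tag{1}$$

*In particular, if $\beta=\tilde\beta/S$, then*

$$\frac{f(S,\beta)}S=\frac1{\tilde\beta}\int_k\log\big(1-e^{-\tilde\beta J\varepsilon(k)}\big)+O(S^{-1}), \tag{2}$$

*uniformly for $\tilde\beta$ bounded away from zero.*

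Statement (2) follows from (1) because $f/S=-p/\tilde\beta$. It contains the main theorem of Correggi and Giuliani [1, Theorem 1.1], together with the uniformity in $\tilde\beta$ noted there.

*Normalization.* The arXiv version of [1] prints $\varepsilon$ without the factor $2$, which corresponds to coupling $J/2$ per bond. With coupling $J$ per bond, the one-magnon energy is $JS\varepsilon(k)$ with $\varepsilon$ as above. This is also the convention of [3, 4].

### Previous results

Conlon and Solovej [2] obtained the free-magnon limit in a magnetic field of order $S$. Correggi and Giuliani [1] treated zero field and proved (2) with error $O(S^{-1/8}(\log S)^{1/4})$. To my knowledge, theirs is the simplest existing proof of the full statement and gives the best existing lower bound on $f$ in this regime. For sufficiently large fixed $b$, Benedikter [4] improved the upper bound on $f$. In our notation his result is

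$$p\ \ge\ p_0(b)+\frac{b}{12S}\Big(\int_k\frac{\varepsilon(k)}{e^{b\varepsilon(k)}-1}\Big)^2-O(S^{-2}). \tag{3}$$

We do not use (3), but it shows that the order $1/S$ in (2) cannot be improved.

The limit $\beta\to\infty$ at fixed $S$ is a different problem. Its free energy asymptotics were proved by Correggi, Giuliani and Seiringer [3] in three dimensions, by Napiórkowski and Seiringer [5] in one, and by Klippel [6] in two. Like [1] and [4], these works localize into boxes and compare with bosons there. The recent preprints [7] concern the magnetization, also at fixed spin and low temperature.

### What is new

In [1], the lower bound on $f$ uses Neumann boxes, a decomposition by total spin, a gap estimate to discard most sectors, the Holstein–Primakoff representation, and an estimate of the magnon interaction. The upper bound uses Dirichlet boxes, an auxiliary field and a particle-number cutoff. The box sizes, cutoffs and field must then be balanced against finite-size errors.

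We replace all of this by three elementary inequalities, each applied on the whole torus.

- **Lemma 1** bounds the quantum Gibbs weight by a classical Heisenberg weight whose couplings are the heat kernel $e^{b\Delta}$.
- **Lemma 2** bounds a classical Heisenberg partition function by a determinant, by completing squares.
- **Lemma 3** bounds magnon occupation numbers from below, by convexity.

The main new ingredient is Lemma 1. Its proof adapts the heat-flow argument of Carlen, Lieb and Loss for permanents [8], and uses the familiar expression of $H$ through transpositions (see [9]). Earlier coherent-state bounds [10, 11] compare with the classical model having the original couplings. The heat-kernel couplings are what produce the Bose factor $1-e^{-b\varepsilon}$.

The idea of Lemma 3 goes back to Mermin and Wagner [12] and to Roepstorff [13], who used a strengthened Bogoliubov inequality to bound the magnetization. We observe that integrating such a bound over the field gives the sharp pressure.

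All three lemmas are proved below. From now on we absorb $J$ into $\beta$, so that $J=1$ and $b=\beta S$.

## 2. The upper bound on $p$

Let $\Omega=(\Omega_x)_{x\in\Lambda}$ be a family of unit vectors in $\mathbb R^3$, and let $d\Omega$ be the product of the uniform probability measures on the spheres. Let $\xi_x\in\mathbb C^2$ be a unit spinor pointing along $\Omega_x$, so that

$$|\langle\xi_x,\xi_y\rangle|^2=\tfrac12(1+\Omega_x\cdot\Omega_y).$$

Realize spin $S$ as the symmetric subspace of $(\mathbb C^2)^{\otimes2S}$. The coherent state $|\Omega\rangle=\bigotimes_x\xi_x^{\otimes2S}$ then satisfies, by Schur's lemma,

$$\operatorname{Tr}e^{-\beta H}=(2S+1)^V\int\langle\Omega|e^{-\beta H}|\Omega\rangle\,d\Omega. \tag{4}$$

For a $V\times V$ matrix $K$, write $(\Omega,K\Omega)=\sum_{x,y}K_{xy}\,\Omega_x\cdot\Omega_y$.

**Lemma 1.** *For every $\Omega$,*

$$\langle\Omega|e^{-\beta H}|\Omega\rangle\le\exp\Big[-\frac S2\big(\Omega,(1-e^{b\Delta})\Omega\big)\Big].$$

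*Proof.* Index the spin-$\frac12$ factors by $X=\Lambda\times\{1,\dots,2S\}$. Write $\bar\imath\in\Lambda$ for the site of $i\in X$, and call $i,j$ neighbours if $\bar\imath,\bar\jmath$ are. Two spins $\frac12$ satisfy $\frac14-\mathbf s_i\cdot\mathbf s_j=\frac12(1-\tau_{ij})$, where $\tau_{ij}$ exchanges the two factors. Hence $H$ is the restriction to an invariant subspace of the operator

$$\tfrac12\sum_{\{i,j\}}(1-\tau_{ij})\quad\text{on }(\mathbb C^2)^{\otimes X},$$

which we also call $H$. Sums over $\{i,j\}$ run over unordered pairs of neighbours.

For a map $\eta:X\to\Lambda$, let $\eta^{ij}$ be $\eta$ with the values at $i$ and $j$ exchanged. The function

$$F_t(\eta)=\Big\langle\bigotimes_{i\in X}\xi_{\eta_i}\,\Big|\,e^{-tH}\,\Big|\,\Omega\Big\rangle$$

solves $\partial_tF_t=QF_t$, where

$$(QF)(\eta)=\tfrac12\sum_{\{i,j\}}\big(F(\eta^{ij})-F(\eta)\big).$$

Since $Q$ generates a finite Markov chain, $e^{tQ}$ has nonnegative entries for $t\ge0$.

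We compare $F_t$ with

$$G_t(\eta)=\prod_{i\in X}g_t(\bar\imath,\eta_i)^{1/2},\qquad g_t(x,y)=\sum_z(e^{tS\Delta})_{xz}\,|\langle\xi_z,\xi_y\rangle|^2 .$$

Clearly $G_0=|F_0|$. For $t>0$ the heat kernel is strictly positive, so $g_t>0$. Fix $t>0$ and $\eta$, and put $r_{ij}=g_t(\bar\jmath,\eta_i)/g_t(\bar\imath,\eta_i)$. We have $\partial_tg_t=S\Delta g_t$ in the first variable, and each site carries $2S$ indices. Therefore

$$\frac{\partial_tG_t(\eta)}{G_t(\eta)}=\frac14\sum_{\{i,j\}}(r_{ij}+r_{ji}-2),\qquad \frac{G_t(\eta^{ij})}{G_t(\eta)}=\sqrt{r_{ij}r_{ji}} .$$

It follows that

$$(\partial_t-Q)G_t=\frac{G_t}4\sum_{\{i,j\}}\big(\sqrt{r_{ij}}-\sqrt{r_{ji}}\big)^2\ge0 .$$

So $t\mapsto e^{(\beta-t)Q}G_t$, which is continuous on $[0,\beta]$, is entrywise nondecreasing. Hence

$$|F_\beta|\le e^{\beta Q}|F_0|=e^{\beta Q}G_0\le G_\beta .$$

Taking $\eta_i=\bar\imath$ gives $\langle\Omega|e^{-\beta H}|\Omega\rangle\le\prod_xg_\beta(x,x)^S$. The rows of $e^{b\Delta}$ sum to one, so

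$$g_\beta(x,x)=1-\tfrac12\sum_z(1-e^{b\Delta})_{xz}\,\Omega_x\cdot\Omega_z .$$

The lemma now follows from $1-s\le e^{-s}$. ∎

**Lemma 2.** *For every real symmetric positive definite $V\times V$ matrix $K$,*

$$\int e^{-(\Omega,K\Omega)}\,d\Omega\le\frac{\exp(6\operatorname{tr}K^{-1})}{\det(4K)} .$$

*Proof.* Consider first a single unit vector $\omega$. Fix $v\in\mathbb R^3$, and let $\nu(s)$ be the normalized measure of $\{\omega:|\omega-v|^2\le s\}$. If $s<1$ and this set is nonempty, then $v\ne0$ and its points satisfy

$$\omega\cdot\frac v{|v|}\ge\frac{1-s+|v|^2}{2|v|}\ge\sqrt{1-s}.$$

They therefore lie in a cap of measure $\frac12(1-\sqrt{1-s})\le\frac14(s+s^2)$. For $s\ge1$ we use $\nu(s)\le1$. In both cases $\nu(s)\le\frac14(s+3s^2)$. Thus, for every $a>0$ and every $v$,

$$\int e^{-a|\omega-v|^2}d\omega=\int_0^\infty ae^{-as}\nu(s)\,ds\le\frac1{4a}\Big(1+\frac6a\Big)\le\frac{e^{6/a}}{4a}. \tag{5}$$

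Now number the sites $1,\dots,V$ and complete squares. That is, write $K=U^{\mathsf T}DU$, where $U$ is upper triangular with unit diagonal and $D=\operatorname{diag}(a_x)$ is positive. Then

$$(\Omega,K\Omega)=\sum_xa_x\Big|\Omega_x+\sum_{y>x}U_{xy}\Omega_y\Big|^2 .$$

Integrate over $\Omega_1,\Omega_2,\dots$ in this order, using (5) each time. This gives the bound $\prod_xe^{6/a_x}/(4a_x)$. Finally, $\prod_xa_x=\det K$ and

$$(K^{-1})_{xx}=\sum_y\frac{\big((U^{-1})_{xy}\big)^2}{a_y}\ge\frac1{a_x}.\qquad ∎$$

**Proof of the upper bound in (1).** Let $\delta>0$ and $K=\frac S2(1+\delta-e^{b\Delta})$. Since $|\Omega_x|=1$, the right side of Lemma 1 equals $e^{S\delta V/2}e^{-(\Omega,K\Omega)}$. By (4) and Lemma 2,

$$\frac1V\log\operatorname{Tr}e^{-\beta H}\le\log\frac{2S+1}{2S}+\frac{S\delta}2+\frac1V\sum_{k\in\Lambda^*}\Big[-\log\big(1+\delta-e^{-b\varepsilon(k)}\big)+\frac{12/S}{1+\delta-e^{-b\varepsilon(k)}}\Big].$$

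The summand is continuous in $k$, so its average tends to the integral as $L\to\infty$. Letting $\delta\downarrow0$ afterwards, we obtain

$$p\le\frac1{2S}+p_0(b)+\frac{12(1+R)}S\le p_0(b)+\frac{13(1+R)}S.\qquad ∎$$

## 3. The lower bound on $p$

Let $n_x=S_x^3+S\in\{0,\dots,2S\}$ and $N=\sum_xn_x$. For $\mu>0$, let $\langle\cdot\rangle$ be the state with density matrix $e^{-W}/\operatorname{Tr}e^{-W}$, where $W=\beta H+\mu N$. Put $\rho=\rho_L(\mu)=\langle N\rangle/V$.

The only state with $N=0$ has all spins down and has zero energy. Hence $\operatorname{Tr}e^{-W}\to1$ as $\mu\to\infty$, and

$$\frac1V\log\operatorname{Tr}e^{-\beta H}=\int_0^\infty\rho_L(\mu)\,d\mu. \tag{6}$$

For $k\in\Lambda^*$ let $A_k=V^{-1/2}\sum_xe^{ik\cdot x}S_x^-$. Since $S_x^+S_x^-=n_x(2S+1-n_x)\le2Sn_x$, Plancherel's identity gives

$$\rho\ge\frac1V\sum_{k\in\Lambda^*}\frac{\langle A_k^*A_k\rangle}{2S}. \tag{7}$$

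**Lemma 3.** *If $\sigma:=1-\rho/S$ is positive, then for every $k\in\Lambda^*$,*

$$\frac{\langle A_k^*A_k\rangle}{2S}\ge\frac{\sigma}{e^{\mu+b\varepsilon(k)/\sigma}-1}.$$

*Proof.* Write $A=A_k=\sum_xc_xS_x^-$, and set $u=\langle A^*A\rangle>0$ and $v=\langle AA^*\rangle$. From $[S^-,S^+]=-2S^3$ we get $v-u=2S\sigma$.

Let $A_{mn}$ be the matrix elements of $A$ in an orthonormal eigenbasis of $W$, and let $w_m$ be the corresponding Gibbs probabilities. Then $v=\sum|A_{mn}|^2w_m$ and $u=\sum|A_{mn}|^2w_n$. The function $(s,t)\mapsto(s-t)\log(s/t)$ is convex and homogeneous of degree one. Jensen's inequality therefore gives

$$(v-u)\log\frac vu\le\sum_{m,n}|A_{mn}|^2(w_m-w_n)\log\frac{w_m}{w_n}=\big\langle[A,[W,A^*]]\big\rangle. \tag{8}$$

We now estimate the double commutator. Since $[N,A^*]=A^*$, the term $\mu N$ contributes $2S\sigma\mu$. For a bond term $h=S^2-\mathbf S_x\cdot\mathbf S_y$, the commutation relations give

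$$[h,A^*]=(\bar c_x-\bar c_y)(S_x^3S_y^+-S_x^+S_y^3),$$

$$[A,[h,A^*]]=(\bar c_x-\bar c_y)(c_xT-c_yT^*),\qquad T=S_x^-S_y^++2S_x^3S_y^3 .$$

Both $W$ and $T$ are real matrices in the standard basis. Hence

$$\langle T\rangle=\langle T^*\rangle=\langle\mathbf S_x\cdot\mathbf S_y+S_x^3S_y^3\rangle\le2S^2 .$$

Since $\sum_{\{x,y\}}|c_x-c_y|^2=\varepsilon(k)$, the term $\beta H$ contributes at most $2\beta S^2\varepsilon(k)=2Sb\,\varepsilon(k)$. Dividing (8) by $2S\sigma$ yields

$$\log\Big(1+\frac{2S\sigma}u\Big)\le\mu+\frac{b\,\varepsilon(k)}\sigma ,$$

which is the claim. ∎

**Proof of the lower bound in (1).** Put $\theta=S/(S+R)$. For each $L$ and $\mu$ there are two cases.

- If $\sigma<\theta$, then $\rho>S(1-\theta)=\theta R$.
- If $\sigma\ge\theta$, then $\rho\ge\frac\theta V\sum_k\big(e^{\mu+b\varepsilon(k)/\theta}-1\big)^{-1}$. This follows from (7) and Lemma 3, whose right side increases with $\sigma$.

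For fixed $\mu>0$, the bound in the second case converges as $L\to\infty$, and its limit is at most $\theta R$. Hence

$$\liminf_{L\to\infty}\rho_L(\mu)\ge\theta\int_k\frac1{e^{\mu+b\varepsilon(k)/\theta}-1}.$$

We insert this in (6), using Fatou's lemma and $\int_0^\infty(e^{\mu+s}-1)^{-1}d\mu=-\log(1-e^{-s})$. The result is

$$p\ge\theta\,p_0(b/\theta). \tag{9}$$

Finally, $-p_0'(s)=\int_k\varepsilon/(e^{s\varepsilon}-1)\le1/s$, so $p_0(b)-p_0(b/\theta)\le\log(1/\theta)\le R/S$. Also $1-\theta\le R/S$ and $p_0(b/\theta)\le R$. Therefore

$$p\ge p_0(b/\theta)-\frac{R^2}S\ge p_0(b)-\frac{R(1+R)}S .$$

This completes the proof of the Theorem. ∎

## 4. Remarks

1. The dimension enters only through $R<\infty$. So (1) holds, with the same proof and constants, in every dimension $d\ge3$.

2. As $b\to\infty$ in three dimensions, $R\to0$ and $p_0(b)\sim\zeta(5/2)(4\pi b)^{-3/2}$. Thus (9) also gives the sharp leading-order upper bound on $f$ at fixed spin proved in [3]. Our argument does not give the matching fixed-spin lower bound of [3], nor does it identify the coefficient of $1/S$ in (2).
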